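\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ogr}{\overline{gr}}
\newcommand\barq{{\overline q}}
\newcommand\barC{{\overline C}}
\newcommand\OO{{\mathcal O}}
\newcommand\hO{{\widehat{\mathcal O}}}
\newcommand\hR{{\widehat R}}
\newcommand\mm{{\mathfrak m}}
\newcommand\nn{{\mathfrak n}}
\newcommand\pp{{\mathfrak p}}
\newcommand\cc{{\mathfrak c}}
\newcommand\Nil{{\mathfrak N}}
\newcommand\kk{{\mathbb F}}
\newcommand\Aff{{\mathbb A}}
\newcommand\naturals{{\mathbb N}}
\newcommand\integers{{\mathbb Z}}
\newcommand\eps{\epsilon}
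\newcommand\id[1]{\langle #1\rangle}
\newcommand\dfn[1]{\textbf{#1}}

\begin{document}
\pagestyle{plain}

\title{Balanced normal cones of \\ arbitrary Noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a closed subscheme of a reduced Noetherian scheme $V$. The balanced normal cone $\barC_W V$ is a reduced scheme mapping to the normal cone $C_W V$. For quasiprojective $V$, Knutson proved that this map is finite and that the multiplicities of $C_W V$ are its degrees. He expected most of the hypothesis on $V$ to be superfluous.

We determine exactly how much is needed. Each of the two conclusions can fail without the other failing, and we give a necessary and sufficient condition for each, both for a single $W$ and for all $W$ at once. The conclusions hold on all smooth $V$-schemes if and only if the completed local rings of $V$ are reduced.

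Underlying this is a comparison that needs no hypothesis: the coordinate rings of the two cones have natural filtrations with the same associated graded algebra. For varieties, it follows that the two cones flatly degenerate to a common scheme, and that the known equality of their $K$-classes localizes to the nonreduced locus of $C_W V$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Multiplicities and degrees}

Let $R$ be a commutative Noetherian ring and $I$ an ideal. The $I$-adic order and its homogenization, due to Samuel, are
$$ q(r)=\sup\{n : r\in I^n\}, \qquad \barq(r)=\lim_{k\to\infty} q(r^k)/k. $$
By work of Rees and Nagata, the finite values of $\barq$ have a common denominator $N$. We put $\eps=1/N$ and $J_a=\{r:\barq(r)\geq a\}$, and agree that $I^n=R$ for $n\leq 0$. The inclusions $I^n\subseteq J_n$ induce a homomorphism
$$ \gr R=\bigoplus_{n\in\naturals} I^n/I^{n+1}
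\ \longrightarrow\
\ogr R=\bigoplus_{a\in\eps\naturals} J_a/J_{a+\eps}. $$
Its target is reduced and its kernel is the nilradical \cite[propositions 1 and 2]{Kn}. For a closed subscheme $W$ of a Noetherian scheme $V$, these homomorphisms glue to an affine morphism
$$ \beta:\barC_W V\to C_W V $$
from the \dfn{balanced normal cone} to the normal cone. We often abbreviate the cones to $\barC$ and $C$, and we also write $\beta$ for the ring homomorphism.

An irreducible component $F$ of $C$, with generic point $\eta$, has a \dfn{multiplicity} and a \dfn{degree},
$$ m(F)=\len \OO_{C,\eta},\qquad d(F)=\len_{\OO_{C,\eta}} (\beta_*\OO_\barC)_\eta. $$
Since $\barC$ is reduced, $d(F)$ is the total degree of $\beta$ over $F$. Borrowing a word from \cite{Kn}, we call $\beta$ \dfn{volumetric} if $m(F)=d(F)$ for every $F$, and we use the same term for other affine morphisms. (In \cite{Kn} this is asked only of the top-dimensional components, where it says that $\beta_*[\barC]=[C]$.)

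The main theorem of \cite{Kn} states that for reduced $V$ the map $\beta$ is finite, and that $\beta_*[\barC]=[C]$ if $V$ is also quasiprojective. It is followed by the remark that the hypothesis on $V$ should be largely unnecessary. Alexeev and Knutson \cite{AK} then gave a short argument for the stronger statement that $\OO_C$ and $\beta_*\OO_\barC$ are $K$-equivalent.

Both proofs rest on the finiteness of a normalized Rees algebra, which amounts to the following condition. Call the pair $(R,I)$ \dfn{bounded} if $\barq\leq q+c$ for some integer $c$, and call $(V,W)$ bounded if this holds on each affine open set. Boundedness is treated as automatic in \cite{Kn}, and for varieties it is. In general it is not, and both halves of the theorem can fail.

\begin{Example}\label{ex:ramified}
Let $(R,\mm)$ be a local domain with completion $\kk[[x,y]]/\id{y^2}$, where $\kk$ is a field. (Section \ref{sec:examples} recalls why there is one.) For $I=\mm$ both graded rings can be computed in the completion, so $\gr R=\kk[x,y]/\id{y^2}$ and $\ogr R=\kk[x]$. The multiplicity is $2$ and the degree is $1$.

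For the ideal $w\cdot\id{\mm,w}$ in the polynomial ring $R[w]$, we will see that the balanced normal cone is not even Noetherian.
\end{Example}

Our main result identifies the schemes for which the theorem is true. Call a Noetherian scheme or ring \dfn{analytically unramified} if all its completed local rings are reduced. Reduced excellent schemes have this property.

\begin{Theorem}\label{thm:main}
Let $V$ be a reduced Noetherian scheme, and fix an affine open cover of $V$.
\begin{enumerate}
\item The map $\beta$ is volumetric for every closed subscheme $W$ if and only if every completed local ring $\hO_{V,x}$ is generically reduced.
\item The map $\beta$ is finite for every closed subscheme $W$ if and only if, for every $\Spec R$ in the cover and every nonzerodivisor $b\in R$, the reduction of the $b$-adic completion of $R$ is analytically unramified.
\item The following are equivalent:
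\begin{enumerate}
\item $V$ is analytically unramified;
\item $\beta$ is finite and volumetric for every closed subscheme of every smooth $V$-scheme of finite type;
\item $\beta$ is finite for every closed subscheme of $V\times\Aff^1$.
\end{enumerate}
If $V$ satisfies Serre's condition $S_2$, or has finite normalization, they are also equivalent to
\begin{enumerate}
\item[(d)] $\beta$ is finite and volumetric for every closed subscheme of $V$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

Neither of the conditions in (1) and (2) implies the other, and together they are strictly weaker than (a). Examples are in section \ref{sec:examples}.

\subsection{A common degeneration of the two cones}

The proof starts from a comparison of the cones that holds for all pairs, and that keeps track of the ring structures.

\begin{Theorem}\label{thm:filtrations}
Let $W$ be a closed subscheme of a Noetherian scheme $V$, not necessarily reduced. There are natural multiplicative filtrations by coherent $\OO_C$-modules
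$$ \OO_C=K^0\supseteq K^\eps\supseteq K^{2\eps}\supseteq\cdots,\qquad
0=L_{-\eps}\subseteq L_0\subseteq L_\eps\subseteq\cdots,\qquad \bigcup_a L_a=\beta_*\OO_\barC, $$
in which $K^\eps$ is the kernel and $L_0$ the image of $\OO_C\to\beta_*\OO_\barC$, and a natural isomorphism of graded $\OO_C$-algebras
$$ \bigoplus_{a\in\eps\naturals} K^a/K^{a+\eps}\ \cong\ \bigoplus_{a\in\eps\naturals} L_a/L_{a-\eps}. $$
\end{Theorem}

We write $D=\bigoplus_a D_a$ for this algebra. The index $a$ records the difference $\barq-q$. So the nilpotents killed by $\beta$ reappear, one layer at a time, as the new functions on $\barC$. Only $\bigcap_a K^a$ is lost, and in the bounded case this is zero.

\begin{Theorem}\label{thm:bounded}
Suppose that $(V,W)$ is bounded. This holds for every $W$ if $V$ is analytically unramified.
\begin{enumerate}
\item Both filtrations are finite. Hence $\beta$ is finite and volumetric, and $\OO_C$ and $\beta_*\OO_\barC$ have the same class in the Grothendieck group of coherent sheaves on $C$.
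\item If $V$ is a scheme over a field, there is a ${\mathbb G}_m^2$-equivariant flat family over $\Aff^2$, with total space of finite type over $V$, whose fibers over $(1,1)$, $(0,1)$, $(1,0)$, $(0,0)$ are $V$, $C$, $\barC$, $\Spec D$.
\item Let $Z\subseteq C$ be the nonreduced locus. The kernel and cokernel of $\OO_C\to\beta_*\OO_\barC$ both have support exactly $Z$, and have the same class in the Grothendieck group of coherent sheaves supported on $Z$. If $\cc$ is the annihilator of the cokernel, and $Z_k$ is the subscheme defined by $\cc^k$, then $\beta^{-1}(Z_k)\to Z_k$ is volumetric for all large $k$.
\end{enumerate}
\end{Theorem}

Part (1) recovers the results of \cite{Kn,AK}. Part (3) proves a precise form of a strengthening suggested in \cite[\S2.2.2]{Kn}, that fundamental classes should still correspond after one discards the open set over which $\beta$ is an isomorphism. The example given there shows that the scheme structure on $Z$ matters.

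\begin{Example}
Let $R=\kk[b,c,d,e]/\id{d(b-d),dc,e(b-d),ec}$, the ring of two planes meeting in a point, and let $I=\id b$. Then $\ogr R\cong R$ and $\gr R=\kk[b,c,d,e]/\id{d^2,dc,ed,ec}$, and $\beta$ sends $d$ to $0$. Here $q(d)=0$ and $\barq(d)=1$. The kernel and cokernel of $\beta$ are both $D_1=\kk[b]\,d$, and $\cc=\id{c,d,e}$. The scheme $Z_1$ is a reduced line, and its preimage consists of two lines. The scheme $Z_2$ is a line of multiplicity $4$, and its preimage consists of two lines of multiplicity $2$.
\end{Example}

\subsection{One subscheme at a time}

Theorem \ref{thm:main} will follow from exact statements about a single pair. A \dfn{branch} of $V$ at $x$ is an associated prime $Q$ of $\hO_{V,x}$. Call it \dfn{fat} if $(\hO_{V,x})_Q$ is not a field, so that $Q$ is either embedded or of multiplicity greater than $1$. For $x\in W$, call it \dfn{distinguished} if the analytic spread of $I$ in $\hO_{V,x}/Q$ equals $\dim\hO_{V,x}/Q$. The analytic spread is the dimension of the fiber of $\Spec\gr(\hO_{V,x}/Q)$ over the closed point, and is at most $\dim\hO_{V,x}/Q$.

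\begin{Theorem}\label{thm:pairs}
Let $I$ be an ideal in a Noetherian ring $R$, with $V=\Spec R$ and $W=\Spec R/I$.
\begin{enumerate}
\item Let $F$ be a component of $C$ whose generic point lies over $x\in W$. For a minimal prime $Q$ of $\hO_{V,x}$, let $\mu_Q(F)\geq 0$ be the length of $\gr(\hO_{V,x}/Q)$ at that generic point. Then
$$ m(F)=\sum_Q \len\big((\hO_{V,x})_Q\big)\,\mu_Q(F),\qquad d(F)=\sum_Q\mu_Q(F). $$
So $m(F)=d(F)$ if and only if no $Q$ with $\mu_Q(F)>0$ is fat.
\item The pair $(R,I)$ is bounded if and only if no branch at a point of $W$ is both fat and distinguished.
\item Let $S$ be the reduction of the $I$-adic completion of $R$. Then $\beta$ is finite if and only if $\barC$ is Noetherian, if and only if $(S,IS)$ satisfies the equivalent conditions in \textup{(2)}.
\end{enumerate}
\end{Theorem}

Part (1) makes sense because completing at $x$ does not change the fiber of $C$ over $x$. Part (3) also lets us obtain finiteness from a hypothesis on $W$ alone, and for local $W$ the hypothesis is the best possible.

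\begin{Theorem}\label{thm:nagata}
If $W$ is a Nagata scheme, then $\beta$ is finite for every closed embedding of $W$ in a Noetherian scheme. Conversely, a Noetherian local scheme $W$ with this property is Nagata.
\end{Theorem}

\subsection{Relation to earlier work}

The implication (a)$\Rightarrow$(b) of theorem \ref{thm:main} can be assembled from the argument of \cite{AK} and Rees' theorem \cite{Re61} that ideals in analytically unramified local rings are bounded. The contribution of that theorem lies in (1), (2) and the converse implications. Theorem \ref{thm:pairs}(2) extends Rees' criterion from $\mm$-primary ideals to a single arbitrary ideal. Its proof uses ideas from the theory of essential prime divisors \cite{KR,Sch}. For $\mm$-primary ideals, the lengths in theorem \ref{thm:pairs}(1) are familiar from Rees' degree formula \cite{Re88}. Bravo, Encinas and Guill\'an-Rial \cite[theorem 3.4]{BEG} proved that $\ogr R$ is finitely generated when $I$ is the maximal ideal of an excellent local ring. That is a case of the first half of theorem \ref{thm:nagata}, which we deduce from a theorem of Marot \cite{Ma}. The device behind theorem \ref{thm:filtrations} is the Zassenhaus lemma for a pair of filtrations. Common degenerations are produced from filtrations in a similar way in the theory of $K$-stability; see for example \cite{BX}.

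Section \ref{sec:filtrations} constructs the filtrations and proves theorems \ref{thm:filtrations} and \ref{thm:bounded}. Section \ref{sec:completions} studies their behavior under completion and proves theorems \ref{thm:pairs} and \ref{thm:nagata}. Section \ref{sec:examples} separates the various conditions by examples, and section \ref{sec:proof} proves theorem \ref{thm:main}.

\section{The two filtrations}\label{sec:filtrations}

\subsection{Properties of $\barq$}

We use the following known results about Noetherian rings. A bar over an ideal denotes its integral closure.

\begin{enumerate}
\item[(F1)] We have $\barq(r)\geq n/k$ if and only if $r^k\in\overline{I^n}$. Since integral dependence can be tested modulo the minimal primes $P$, the function $\barq$ is the minimum of the corresponding functions on the rings $R/P$. If $R$ is a domain and $0\neq I\neq R$, then $\barq(r)=\min_i v_i(r)/v_i(I)$ for a finite nonempty set of discrete valuations $v_i$, nonnegative on $R$ and positive on $I$. See \cite[\S\S1.1, 6.9, 10.1, 10.2]{SH}.
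\item[(F2)] (Rees \cite{Re61}.) If the completion of a local ring $(R,\mm)$ is reduced, then $(R,I)$ is bounded for every $I$. If $(R,\mm)$ is bounded, then the completion is reduced.
\item[(F3)] (Burch, McAdam; see \cite{Mc} and \cite[\S5.4]{SH}.) A nonzero proper ideal $I$ in a complete local domain $(S,\mm)$ has analytic spread $\dim S$ if and only if $\mm\in\Ass(S/\overline{I^n})$ for some $n$.
\item[(F4)] Localizations and quotients of Nagata rings are Nagata, and reduced Nagata rings are analytically unramified. A local ring $B$ is Nagata if every domain finite over $B$ has reduced completions at its maximal ideals \cite{St}. If $R$ is $I$-adically complete and $R/I$ is Nagata, then $R$ is Nagata \cite{Ma}.
\end{enumerate}

By (F1), $(R,I)$ is bounded if and only if there is a $c$ with $\overline{I^n}\subseteq I^{n-c}$ for all $n$. This condition passes to localizations. So by (F2), being analytically unramified can be checked at maximal ideals.

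\subsection{Construction of the filtrations}

\begin{proof}[Proof of theorem \ref{thm:filtrations}]
Take $V=\Spec R$ first. For $a\in\eps\naturals$, define
\begin{align*}
K^a&=\bigoplus_{n\in\naturals}\big((I^n\cap J_{n+a})+I^{n+1}\big)\big/I^{n+1}\ \subseteq\ \gr R,\\
L_a&=\bigoplus_{\lambda\in\eps\naturals}\big((I^{\lceil \lambda-a\rceil}\cap J_\lambda)+J_{\lambda+\eps}\big)\big/J_{\lambda+\eps}\ \subseteq\ \ogr R.
\end{align*}
The second formula gives $0$ for $a=-\eps$. We have $K^aK^{a'}\subseteq K^{a+a'}$, and $L_aL_{a'}\subseteq L_{a+a'}$ because $\lceil x\rceil+\lceil y\rceil\geq\lceil x+y\rceil$. From the definitions, $K^0=\gr R$, $K^\eps=\ker\beta$ and $L_0=\beta(\gr R)$. Also $L_a$ contains everything of degree at most $a$, so the $L_a$ exhaust $\ogr R$.

Now put
$$ D_{a,n}=\frac{I^n\cap J_{n+a}}{(I^{n+1}\cap J_{n+a})+(I^n\cap J_{n+a+\eps})},
\qquad D_a=\bigoplus_{n\in\naturals}D_{a,n}. $$
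The numerator maps onto the degree $n$ part of $K^a/K^{a+\eps}$. An element of the kernel has the form $y+z$ with $y\in I^n\cap J_{n+a+\eps}$ and $z\in I^{n+1}$, and then $z\in J_{n+a}$. So the kernel is the denominator, and $K^a/K^{a+\eps}\cong D_a$.

The degree $\lambda$ part of $L_a/L_{a-\eps}$ vanishes unless $n=\lambda-a$ is a nonnegative integer, since otherwise $I^{\lceil\lambda-a\rceil}=I^{\lceil\lambda-a+\eps\rceil}$. For such $\lambda$ it is
$$ \big((I^n\cap J_{n+a})+J_{n+a+\eps}\big)\big/\big((I^{n+1}\cap J_{n+a})+J_{n+a+\eps}\big), $$
which is $D_{a,n}$ by the same argument. So $L_a/L_{a-\eps}\cong D_a$. Both identifications send the class of $r\in R$ to the class of $r$, so they respect products and the action of $\gr R$. Each $D_a$ is a subquotient of $\gr R$, so each $L_a$ is a finite $\gr R$-module.

Integral closure of ideals commutes with localization. By (F1) so do the $J_a$, and hence all these constructions. They therefore glue over any $V$, once $N$ is chosen to work on a finite affine cover.
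\end{proof}

\begin{Lemma}\label{lem:invariance}
We have $\ogr R=\ogr R_{red}$. If a map $R\to R'$ of Noetherian rings induces isomorphisms $R/I^n\to R'/I^nR'$ for all $n$, then it induces isomorphisms on $\gr$, on $\ogr$ and on each $K^a$.
\end{Lemma}

\begin{proof}
By (F1), $\barq$ is pulled back from $R_{red}$, which gives the first claim. In the second, the function $q$ of $R'$ pulls back to that of $R$, so the same is true of $\barq$. Thus for $n\geq a$ the isomorphism $R/I^n\to R'/I^nR'$ matches the two versions of $J_a/I^n$. All the objects in question are built from these.
\end{proof}

Each property that concerns us can be read from the chain of ideals $K^a$. Note that $\Ass_R(\gr R)$ is a finite subset of $W$, being the image of the set of associated primes of the Noetherian ring $\gr R$.

\begin{Proposition}\label{prop:chain}
Let $I$ be an ideal in a Noetherian ring $R$.
\begin{enumerate}
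\item $\beta$ is finite if and only if the chain $(K^a)$ is eventually constant.
\item For a component $F$ with generic point $\eta$, we have $m(F)-d(F)=\min_a\len K^a_\eta$.
\item $(R,I)$ is bounded if and only if $K^a=0$ for some $a$. In that case $\barq\leq q+a$.
\item $(R,I)$ is bounded if and only if $(R_\pp,I_\pp)$ is bounded for each $\pp\in\Ass_R(\gr R)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The module $\ogr R$ is the increasing union of the finite modules $L_a$. It is finite exactly when $D_a=0$ for all large $a$, which gives (1). Its length at $\eta$ is $\sum_a\len(K^a/K^{a+\eps})_\eta$, which gives (2). The equation $K^a=0$ says that $\barq(r)<q(r)+a$ whenever $q(r)$ is finite, which gives (3). Finally, a submodule of $\gr R$ is zero once it vanishes at the finitely many primes in $\Ass_R(\gr R)$, so (4) follows from (3).
\end{proof}

\subsection{The bounded case}

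\begin{proof}[Proof of theorem \ref{thm:bounded}]
We may take $V=\Spec R$, as the constructions below commute with localization. If $R$ is analytically unramified, then $(R,I)$ is bounded by (F2) and proposition \ref{prop:chain}(4). If $(R,I)$ is bounded, then $K^a=0$ and $D_a=0$ for large $a$. So $\gr R$ and $\ogr R$ have finite filtrations with the same quotients, and (1) follows.

For (2), let $\kk$ be the field, and consider the bigraded $\kk[u,v]$-algebra
$$ E=\bigoplus_{i,j\in\integers}(I^i\cap J_{j/N})\,u^{-i}v^{-j}\ \subseteq\ R[u^{\pm1},v^{\pm1}]. $$
It contains $E'=R[u,v,Iu^{-1}v^{-N}]$, in which the coefficients of $u^{-i}v^{-j}$ form the ideal $I^{\max(i,\lceil j/N\rceil)}$. If $\barq\leq q+c$, then $J_{j/N}\subseteq I^{\lceil j/N\rceil-c}$, so $v^{Nc}E\subseteq E'$. Hence $E$ is finite over $E'$, and of finite type over $R$.

To see that $E$ is flat over $\kk[u,v]$, write it as the directed union of the submodules $E\cap U[u^{\pm1},v^{\pm1}]$, where $U\subseteq R$ is a finite-dimensional subspace. The two filtrations of $R$ induce two flags in $U$, and any two flags admit a common adapted basis. Such a basis splits the submodule into summands, one for each basis vector $r$, spanned by the $ru^{-i}v^{-j}$ with $i\leq q(r)$ and $j\leq N\barq(r)$. Each summand is isomorphic to $\kk[u,v]$ or to a localization of it, so is flat.

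We have $E/\id{v-1}=\bigoplus_i I^iu^{-i}$, whose fibers at $u=1$ and $u=0$ are $R$ and $\gr R$. Likewise $E/\id{u-1}=\bigoplus_j J_{j/N}v^{-j}$ has fiber $\ogr R$ at $v=0$. The $(i,j)$ part of $E/\id{u,v}$ is $D_{j/N-i,\,i}$ if $j/N\geq i\geq0$, and zero otherwise. So $E/\id{u,v}=D$.

For (3), the kernel $K^\eps$ and the cokernel $\ogr R/L_0$ both have finite filtrations with quotients $D_a$, $a>0$. So they have the same support, and the same class on it. That support is $Z$ because $K^\eps$ is the nilradical.

The set $\beta(\cc)$ is the conductor of the ring extension $L_0\subseteq\ogr R$, so it is an ideal of $\ogr R$. Hence $\cc^k\cdot\ogr R=\beta(\cc^k)$ for $k\geq1$. A power of $\cc$ kills $K^\eps$, so the Artin--Rees lemma gives $\cc^k\cap K^\eps=0$ for large $k$. For these $k$ the sequence
$$ 0\to K^\eps\to \gr R/\cc^k\to \ogr R/(\cc^k\cdot\ogr R)\to \ogr R/L_0\to0 $$
is exact. At a generic point of $Z$ all four terms have finite length, and the outer two have equal length. So the inner two do as well.
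\end{proof}

\section{Passing to completions}\label{sec:completions}

Let $(R,\mm)$ be local, with completion $\hR$. Unless $I$ is $\mm$-primary, the ideal $\overline{I^n}\hR$ can be smaller than $\overline{I^n\hR}$, so we cannot simply replace $R$ by $\hR$. The three parts of theorem \ref{thm:pairs} get around this in different ways.

\subsection{The degree of $\beta$}

\begin{proof}[Proof of theorem \ref{thm:pairs}(1)]
Localizing at $x$, we assume that $(R,\mm)$ is local with closed point $x$. Let $A=\bigoplus_{n\in\integers}I^nt^n$ and $u=t^{-1}$, so that $A/uA=\gr R$. Regard the generic point of $F$ as a prime $\eta$ of $A$. It is minimal over $u$ and contains $\mm$.

We first express $K^a$ through the pair $(A,uA)$, whose order functions we write $q_u$ and $\barq_u$. For $r\in I^n$ we have $q_u(rt^n)=q(r)-n$, hence $\barq_u(rt^n)=\barq(r)-n$. The ideal $\{f:\barq_u(f)\geq a\}$ is homogeneous. Indeed, if $g$ is the top-degree component of $f$, then $g^k$ is a homogeneous component of $f^k$, so $\barq_u(g)\geq\barq_u(f)$, and we can repeat with $f-g$. It follows that $K^a$ is the image of this ideal in $A/uA$. After localizing, $K^a_\eta$ is the degree $0$ part of the ideal $K^a$ of the pair $(A_\eta,uA_\eta)$.

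The algebra $A'=A\otimes_R\hR$ plays the role of $A$ for $(\hR,I\hR)$, and it agrees with $A$ modulo every power of $\mm$. So $\eta'=\eta A'$ is prime, and $A_\eta\to A'_{\eta'}$ is an isomorphism on completions. These local rings are therefore both one-dimensional with parameter $u$, and they agree modulo every power of $u$. By lemma \ref{lem:invariance}, $K^a_\eta$ does not change when $R$ is replaced by $\hR$. By proposition \ref{prop:chain}(2), neither do $m(F)$ and $d(F)$. So we may assume that $R$ is complete.

For a finite $R$-module $M$, let $\mu(M)$ be the length of $\bigoplus_n I^nM/I^{n+1}M$ at $\eta$. Then $m(F)=\mu(R)$. The pair $(R_{red},IR_{red})$ is bounded by (F2), so $\gr R_{red}$ and $\ogr R_{red}=\ogr R$ have finite filtrations with the same quotients. Thus $d(F)=\mu(R_{red})$. Both formulas now follow from
\begin{equation}\label{eq:additive}
\mu(M)=\sum_Q\len(M_Q)\,\mu(R/Q),
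\end{equation}
where $Q$ runs over the minimal primes of $R$.

To prove \eqref{eq:additive}, let $\widetilde M=\bigoplus_{n\in\integers}I^nM\,t^n$. The element $u$ is a nonzerodivisor on $\widetilde M$, and $\mu(M)$ is the length of $\widetilde M_\eta/u\widetilde M_\eta$. The minimal primes of $A$ are the ideals $\widetilde Q=A\cap QR[t^{\pm1}]$. The quotient $A/\widetilde Q$ is the algebra $A$ formed for $R/Q$, and $\len\widetilde M_{\widetilde Q}=\len M_Q$. So \eqref{eq:additive} is the additivity formula for the multiplicity of $u$ on a module over the one-dimensional local ring $A_\eta$ \cite[lemma A.2.7]{Fu}.
\end{proof}

\subsection{Boundedness}

For a finite module $M$ over a complete local ring $(T,\mm)$, and an ideal $I\subseteq\mm$, consider the condition
\begin{equation}\tag{$*$}
\text{there is a $c$ such that}\quad I^nM:_M\mm^\infty\ \subseteq\ I^{n-c}M\quad\text{for all $n$.}
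\end{equation}
The left side consists of the elements that some power of $\mm$ multiplies into $I^nM$. The next lemma is essentially known \cite{KR,Sch}; we prove it in the form we need.

\begin{Lemma}\label{lem:saturation}
Condition $(*)$ holds if and only if, for every $Q\in\Ass M$, the analytic spread of $I$ in $T/Q$ is less than $\dim T/Q$.
\end{Lemma}

\begin{proof}
For a submodule $M'\subseteq M$, the Artin--Rees lemma gives an $e$ with $I^nM\cap M'\subseteq I^{n-e}M'$ for all $n$. So $(*)$ passes to submodules. It also passes to extensions. Suppose that $M'$ and $M/M'$ satisfy it with constant $c$, and that $\mm^kz\subseteq I^nM$. Then $z=y+z'$ with $y\in I^{n-c}M$ and $z'\in M'$. Since $\mm^kz'\subseteq I^{n-c-e}M'$, we get $z\in I^{n-2c-e}M$.

Each $T/Q$ with $Q\in\Ass M$ embeds in $M$. In the other direction, $M$ embeds in a finite sum of modules $M''$, each having a single associated prime $Q\in\Ass M$. The submodules $0:_{M''}Q^j$ form a finite filtration of $M''$. Its quotients are torsion-free over $T/Q$, so they embed in finite free $T/Q$-modules. Hence $M$ satisfies $(*)$ if and only if all these $T/Q$ do, and we may assume that $M=T$ is a domain.

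If $I=0$, the analytic spread is $0$, and $(*)$ says that $\dim T>0$. Let $I\neq0$, and use (F2) to choose $e$ with $\overline{I^n}\subseteq I^{n-e}$ for all $n$. If the analytic spread is less than $\dim T$, then (F3) gives $I^n:\mm^\infty\subseteq\overline{I^n}$, and $(*)$ follows. Otherwise (F3) gives $n$ and $y\notin\overline{I^n}$ with $\mm y\subseteq\overline{I^n}$. Then $\mm^ky^k\subseteq I^{nk-e}$ for all $k$. Condition $(*)$ would imply $y^k\in I^{nk-e-c}$ for all $k$, so $\barq(y)\geq n$, contrary to (F1).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:pairs}(2)]
Let $\Nil_x$ be the nilradical of $\hO_{V,x}$. The fat branches at $x$ are exactly the associated primes of the module $\Nil_x$. By lemma \ref{lem:saturation}, we must show that $(R,I)$ is bounded if and only if $\Nil_x$ satisfies $(*)$ for every $x\in W$. In both directions we will localize at one point $x$. We then write $(R,\mm)$ for the local ring and $\Nil$ for $\Nil_x$, and fix $e$ with $I^n\hR\cap\Nil\subseteq I^{n-e}\Nil$ for all $n$. By faithful flatness, the functions $q$ and $\barq$ of $\hR$ restrict to those of $R$.

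Suppose that $(R,I)$ is bounded, localize at any $x\in W$, and say $\barq\leq q+c$. Let $z\in\Nil$ satisfy $\mm^kz\subseteq I^n\Nil$. The $\mm$-power torsion submodules of $R/I^n$ and $\hR/I^n\hR$ coincide, by flatness and because the first has finite length. So $z=r+y$ with $r\in R$ and $y\in I^n\hR$. As $z$ is nilpotent, $\barq(r)\geq n$, and hence $r\in I^{n-c}$. Therefore $z\in I^{n-c}\hR\cap\Nil\subseteq I^{n-c-e}\Nil$, which is $(*)$.

Now suppose that every $\Nil_x$ satisfies $(*)$ but $(R,I)$ is unbounded. By proposition \ref{prop:chain}(4), the pair is unbounded at some prime in the finite set $\Ass_R(\gr R)$. Localize at a minimal such prime. For a large integer $a$, the ideal $K^a$ vanishes at all the nonmaximal primes in $\Ass_R(\gr R)$. So $\Ass_RK^a\subseteq\{\mm\}$, and $K^a$ vanishes at every nonmaximal prime. Proposition \ref{prop:chain}(3), applied at those primes, gives
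$$ \overline{I^{n+a}}\ \subseteq\ I^n:\mm^\infty\qquad\text{for all $n$.} $$
By (F2) applied to $\hR/\Nil$, we may enlarge $a$ so that also $\overline{I^{n+a}}\subseteq I^n\hR+\Nil$ for all $n$.

Take $r\in\overline{I^{n+a}}$ and write $r=y+z$ with $y\in I^n\hR$ and $z\in\Nil$. For large $k$ we have $\mm^kz\subseteq I^n\hR\cap\Nil\subseteq I^{n-e}\Nil$. By $(*)$, $z\in I^{n-e-c}\Nil$, with $c$ independent of $n$ and $r$. Thus $r\in I^{n-e-c}\hR\cap R=I^{n-e-c}$. So the localized pair is bounded, a contradiction.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of theorem \ref{thm:pairs}(3)]
The ring $\ogr R$ is always integral over $\gr R$. Indeed, if $r\in J_a$ then $r^N$ is integral over the ideal $I^{Na}$, and an equation of integral dependence yields a monic equation for the class of $r$. A Noetherian nonnegatively graded ring is finitely generated over its degree $0$ part, which here is $R/\sqrt I$. So $\ogr R$ is Noetherian if and only if it is finite over $\gr R$.

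By lemma \ref{lem:invariance}, $\ogr R=\ogr S$, and $\gr R$ acts on it through the quotient $\gr S$. We may therefore assume that $R=S$ is reduced and $I$-adically complete. If $(R,I)$ is bounded, then $\beta$ is finite by theorem \ref{thm:bounded}.

Conversely, suppose that the classes of finitely many elements $x_i\in J_{a_i}$ generate $\ogr R$ over $\gr R$. Let $c$ be an integer exceeding all the $a_i$, and let $r\in J_n$. Subtracting leading forms one degree at a time, we find elements $y_{i,\lambda}\in I^{\lceil\lambda-a_i\rceil}$, for $\lambda=n,n+\eps,\ldots$, such that
$$ r-\sum_i\Big(\sum_{n\leq\lambda<a}y_{i,\lambda}\Big)x_i\ \in\ J_a\qquad\text{for all $a\in n+\eps\naturals$.} $$
The series $y_i=\sum_\lambda y_{i,\lambda}$ converges to an element of $I^{n-c}$, and its tail from $\lambda=a$ onward lies in $I^{\lceil a-a_i\rceil}$. Hence $r-\sum_iy_ix_i\in\bigcap_aJ_a$. Since $I$ lies in the Jacobson radical, it remains proper modulo each minimal prime. So by (F1), $\bigcap_aJ_a$ is the nilradical, which is zero. Thus $J_n\subseteq I^{n-c}$ for all $n$.
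\end{proof}

\begin{proof}[Proof of theorem \ref{thm:nagata}]
If $R/I$ is Nagata, then by (F4) the ring $S$ in theorem \ref{thm:pairs}(3) is analytically unramified. So $(S,IS)$ is bounded and $\beta$ is finite.

For the converse, let $W=\Spec B$ with $B$ local. Let $B'$ be a domain finite over $B$, and $\nn$ a maximal ideal of $B'$. By (F2) and (F4), it suffices to show that $(B',\nn)$ is bounded. Embed $W$ in the spectrum of the finitely generated graded $B$-algebra
$$ R=B\ \oplus\ \nn t\ \oplus\ t^2B'[t], $$
taking for $I$ the part of positive degree. The ideal $I^n$ lives in degrees at least $n$ and contains everything of degree at least $2n$. So $S=B_{red}\oplus\nn t\oplus t^2B'[[t]]$. By hypothesis and theorem \ref{thm:pairs}(3), we have $\barq\leq q+c$ on $S$ for some $c$.

Let $r\in\overline{\nn^n}$, with $n$ large. Since $\nn^kt^k\subseteq I^k$ for all $k\geq 1$, the element $rt^n$ is integral over $I^n$, and so lies in $I^{n-c}S$. If a product of $n-c$ terms of positive degree has degree $n$, then at least $n-2c$ of the terms have degree $1$. Hence $r\in\nn^{n-2c}$, and $(B',\nn)$ is bounded.
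\end{proof}

\section{Examples}\label{sec:examples}

Lech \cite{Le} proved that every complete Noetherian local ring of positive depth that contains a field is the completion of a Noetherian local domain. This supplies the ring in example \ref{ex:ramified} and the ring in \S\ref{ssec:FR}, over any field $\kk$. We use theorem \ref{thm:main} freely here; its proof does not depend on this section.

\subsection{$\beta$ can be always finite, but not always volumetric}

Let $R$ be the one-dimensional domain of example \ref{ex:ramified}. Every closed subscheme $W\neq\Spec R$ is Artinian, so $\beta$ is finite by theorem \ref{thm:nagata}. For $W=\Spec R$ it is an isomorphism. We saw that it is not volumetric for $I=\mm$.

Finiteness is lost on the affine line over $R$. The proof of theorem \ref{thm:main}(2) shows that finiteness for the ideal $w\cdot\id{\mm,w}$ would force $\hR[[w]]$ to be reduced. So that balanced normal cone is not Noetherian, by theorem \ref{thm:pairs}(3).

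\subsection{Both conclusions can hold on an analytically ramified scheme}\label{ssec:FR}

Let $(R,\mm)$ be a local domain with $\hR=\kk[[x,y,z]]/\id{z^2,yz}$. Domains with an embedded branch like this one were first found by Ferrand and Raynaud \cite{FR}. The nilradical of $\hR$ is $\Nil=\id z\cong\hR/Q$, where $Q=\id{y,z}$, and $Q\cap R=0$ by flatness. The ring $\hR$ is regular at all primes except $Q$ and the maximal ideal. By faithful flatness, $R$ is regular at all nonmaximal primes. So the condition in theorem \ref{thm:main}(1) holds.

Let $0\neq b\in\mm$, and let $R^*\subseteq\hR$ be the $b$-adic completion of $R$. As $b\notin Q$, the image of $\Nil$ in $\hR/b^n\hR$ has finite length, so it lies in $R/b^nR$. Hence $\Nil\subseteq R^*$, and $R^*_{red}=R^*/\Nil$ has completion $\kk[[x,y]]$. So the condition in theorem \ref{thm:main}(2) holds too. Thus $\beta$ is finite and volumetric for every $W\subseteq\Spec R$, and the implication (d)$\Rightarrow$(a) does need a hypothesis.

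\subsection{$\beta$ can be always volumetric, but not always finite}

Keep $R$ as in \S\ref{ssec:FR}, and let $V=\Spec R[w]$. Each completed local ring of $V$ is either regular, or a completed local ring of the generically reduced excellent ring $\hR[w]$. So $\beta$ is volumetric for every $W\subseteq V$. By theorem \ref{thm:main}(3), it is not finite for some $W$.

\subsection{Finiteness cannot be tested on local rings}

Parts (1) and (2) of theorem \ref{thm:pairs} refer only to the local rings of $V$. No criterion for finiteness can do so.

Let $B$ be the localization of $\kk_2[t_i^2,t_i^3:i\geq1]$ at the complement of the union of the primes $P_i=\id{t_i^2,t_i^3}$. Hochster \cite{Ho} showed that this is a one-dimensional Noetherian domain with maximal ideals $P_iB$. Each $B_{P_i}$ is the local ring of a cuspidal curve over a field, and a nonzero element lies in only finitely many $P_iB$. Following Nagata's method of adjoining a square root \cite[appendix]{Na}, put
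$$ h=\sum_{i\geq1}t_is^i,\qquad R=B[[s]]+B[[s]]\,h,\qquad I=\id s. $$
Since $h^2\in B[[s]]$, this $R$ is an $I$-adically complete Noetherian domain. The sum is direct. For if $gh\in B[[s]]$ with $0\neq g\in B[[s]]$, then the lowest coefficient of $g$ is a unit in some $B_{P_i}$, and we would get $t_i\in B_{P_i}$.

The local rings of $R/I=B[h]/\id{h^2}$ are Nagata. So by theorem \ref{thm:nagata}, $\beta$ becomes finite over each local ring of $R$. But the element
$$ r_k=t_1^2\cdots t_k^2\,\Big(h-\sum_{i\leq k}t_is^i\Big)\ \in R $$
has $q(r_k)=0$, while $r_k^2\in I^{2k+2}$ gives $\barq(r_k)\geq k+1$. By theorem \ref{thm:pairs}(3), $\beta$ is not finite. In particular, in the first half of theorem \ref{thm:nagata} it is not enough that the local rings of $W$ be Nagata.

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}

A closed subscheme of an open subset of $V$, or of $\Spec\OO_{V,x}$, extends to a closed subscheme of $V$ by taking its closure. So all the conditions on $\beta$ are local, and we may assume that $V=\Spec R$ is a member of the cover.

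\begin{proof}[Proof of part (1)]
If every $\hO_{V,x}$ is generically reduced, then $\beta$ is volumetric by theorem \ref{thm:pairs}(1).

Otherwise, localize so that $(R,\mm)$ is local and $\hR$ has a fat minimal prime $Q$. Then $Q$ is not maximal, since a reduced Artinian local ring is a field. Choose $f\in\mm\hR$ lying in every minimal prime other than $Q$, but not in $Q$. By (F1) there is a $\integers$-valued valuation $v$, nonnegative on $\hR/Q$ and positive on its maximal ideal. The ideal $f\hR+\mm^{v(f)}\hR$ is open, so it is $I\hR$ for an $\mm$-primary ideal $I$ of $R$, and $\gr R=\gr\hR$.

We have $v(I\hR)=v(f)$, so $f^n\notin I^{n+1}\hR$ for all $n$. Thus the class of $f$ in degree $1$ of $\gr R$ is not nilpotent, and it is a unit at the generic point of some component $F$. This class kills $\gr(\hR/Q')$ for each minimal prime $Q'\neq Q$, so $\mu_{Q'}(F)=0$. Theorem \ref{thm:pairs}(1) now gives $m(F)=\len(\hR_Q)\,d(F)$. As $m(F)>0$ and $\len\hR_Q>1$, the map $\beta$ is not volumetric.
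\end{proof}

\begin{proof}[Proof of part (2)]
Suppose that $\beta$ is finite for all ideals. Let $b$ be a nonzerodivisor and $S$ the reduction of the $b$-adic completion. By flatness $b$ lies in no minimal prime of that completion, so it is a nonzerodivisor in $S$. Every maximal ideal of $S$ has the form $\nn=\mm S$, for a maximal ideal $\mm$ of $R$ containing $b$.

Take $I=b\mm$. Since $b^2\in I\subseteq\id b$, the $I$-adic and $b$-adic completions agree. By theorem \ref{thm:pairs}(3), the pair $(S,b\nn)$ is bounded. So for some $c$ and all $n$,
$$ b^{n+c}\,\overline{\nn^{n+c}}\ \subseteq\ \overline{(b\nn)^{n+c}}\ \subseteq\ b^n\nn^n. $$
Cancelling $b^n$ and applying the Artin--Rees lemma, we get
$$ b^c\,\overline{\nn^{n+c}}\ \subseteq\ \nn^n\cap b^cS\ \subseteq\ b^c\,\nn^{n-e} $$
with $e$ independent of $n$. Hence $(S,\nn)$ is bounded, and by (F2) the completion of $S_\nn$ is reduced. So $S$ is analytically unramified.

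Conversely, assume the condition on completions, and let $I$ be an ideal. Suppose first that $I$ contains a nonzerodivisor $b$, and define $S$ as above. Lemma \ref{lem:invariance} gives $\ogr R=\ogr S$. By theorem \ref{thm:bounded} this is finite over $\gr S$, which is a quotient of $\gr R$.

For general $I$, put $I'=I+\ann(I)$, and use subscripts to indicate the ideal. As $R$ is reduced, $\ann(I)$ is the intersection of the minimal primes not containing $I$. So $I'$ contains a nonzerodivisor, and $\ogr_{I'}R$ is finite over $\gr_{I'}R$. For $r\in\sqrt I$ we have $\barq_I(r)=\barq_{I'}(r)$. Indeed, by (F1) this can be checked modulo each minimal prime, and there either $r=0$ or $I=I'$. Hence
$$ J_a(I)=\sqrt I\cap J_a(I')\qquad\text{for $a>0$.} $$
The positive-degree part of $\ogr_IR$ is therefore a $\gr_{I'}R$-submodule of $\ogr_{I'}R$, and so is finitely generated. The ring $\gr_{I'}R$ is generated over $R$ by the degree $1$ classes of elements of $I$ and of $\ann(I)$. The latter act as zero on this submodule, because $\ann(I)\cdot\sqrt I=0$. So the submodule is finite over $\gr_IR$. The degree $0$ part of $\ogr_IR$ is $R/\sqrt I$, which is generated by $1$.
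\end{proof}

\begin{proof}[Proof of part (3)]
Assume (a). Let $R'$ be a smooth $R$-algebra, and $\pp'$ a prime of $R'$ lying over $\pp$. The completion of $R'_{\pp'}$ is also a completed local ring of $R'\otimes_R\widehat{R_\pp}$. That ring is smooth over a reduced complete local ring, hence reduced and excellent. So $R'$ is analytically unramified, and theorem \ref{thm:bounded} gives (b). Conditions (c) and (d) are special cases of (b).

Assume (c). Part (2), applied to $R[w]$ with $b=w$, shows that the reduced ring $R[[w]]$ is analytically unramified. Its completion at $\id{\pp,w}$ is $\widehat{R_\pp}[[w]]$. So every $\widehat{R_\pp}$ is reduced, which is (a).

Finally assume (d), and let $b$ be a nonzerodivisor. We claim that $(R,\id b)$ is bounded under either extra hypothesis. If the normalization $\widetilde R$ is finite, this follows from $\overline{\id{b^n}}\subseteq b^n\widetilde R\cap R$ and the Artin--Rees lemma. If $R$ is $S_2$, then each prime $\pp$ in $\Ass_R(\gr R)=\Ass_R(R/\id b)$ has height one. The one-dimensional ring $\widehat{R_\pp}$ has the nonzerodivisor $b$ in its maximal ideal, and is generically reduced by part (1), so it is reduced. The claim then follows from (F2) and proposition \ref{prop:chain}(4).

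Let $R^*$ be the $b$-adic completion. By lemma \ref{lem:invariance} and proposition \ref{prop:chain}(3), the pair $(R^*,bR^*)$ is bounded as well. So every nilpotent of $R^*$ lies in $\bigcap_nb^nR^*=0$. By part (2), $R^*$ is analytically unramified, and hence $\widehat{R_\pp}$ is reduced for every prime $\pp$ containing $b$. Every nonminimal prime of the reduced ring $R$ contains a nonzerodivisor, and at a minimal prime $R_\pp$ is a field. This proves (a).
\end{proof}

\end{document}
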